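\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}

\title{The sharp threshold and the long-time profile for voting on branching
Brownian motion with generation-dependent diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

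\begin{document}
\maketitle

\begin{abstract}
Dunlap and Ryzhik introduced a voting model on a branching Brownian motion whose
particles speed up by a factor $\gamma>1$ in each generation. They gave sufficient
conditions for the vote to remember, or to forget, the initial position, leaving a range
of $\gamma$ undecided. For general symmetric voting rules, we show that there is a single
threshold, give optimal bounds on it, and find the exact exponential spreading rate above
it. Under a Fisher--KPP condition, we determine the long-time profile at and above the
threshold. The self-similar convergence conjectured by Dunlap and Ryzhik holds exactly when
$\gamma$ lies below a second, explicit threshold. From there on, the scale acquires a power
of $t$, and for large $\gamma$ the profile has persistent log-periodic oscillations.
\end{abstract}

\section{Introduction}

We study the following model, due to Dunlap and Ryzhik~\cite{DR}. A branching Brownian
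motion starts from one particle at $x\in\RR$. Particles of generation $k$ diffuse with
generator $\frac12\gamma^{2k}\Delta$, where $\gamma>1$. They branch at rate $1$, leaving
$n\ge1$ children with probability $p_n$. (A general rate $\zeta$ is recovered by the scaling
$(t,x)\mapsto(\zeta t,\sqrt\zeta x)$.) At time $t$, each living particle votes the sign of
its position. An ancestor with $n$ children draws a threshold $k\in\{1,\dots,n\}$ with
probability $\eta_{n,k}$. It votes $1$ if at least $k$ children do, and $-1$ if not. This is
the random threshold rule of~\cite{AHR}, which extends the majority rule of~\cite{EFP}.

The expected vote $u(t,x)$ of the first particle solves
\begin{equation}\label{eq:pde}
\partial_tu=\tfrac12\partial_x^2u+F(u(t,x/\gamma))-u,\qquad u(0,x)=\sgn(x),
\end{equation}
where
\[
F(v)=2\sum_{n\ge1}p_n\sum_{k=1}^n\eta_{n,k}\,
\PP\big(\mathrm{Bin}(n,\tfrac{1+v}2)\ge k\big)-1 .
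\]
We assume throughout that $\eta_{n,k}=\eta_{n,n+1-k}$ and $\sum n^2p_n<\infty$. Then $F$ is
odd and $C^2$ on $[-1,1]$, as is required in~\cite{DR}. Also, $F(1)=1$ and $F'>0$ on $(-1,1)$.
Put
\[
m=F'(0),\qquad \Upsilon_F=\sup_{0<v\le1}\frac{F(v)}v,\qquad
\Xi_F=\inf\{v>0:F(v)\le v\}.
\]

By \cite[Theorems 1.3 and 1.4]{DR}, $u(t,\cdot)$ decreases on $(0,\infty)$ to the largest
steady state $U_\infty$ with $U_\infty(0)=0$ and $U_\infty\le1$, and
\begin{equation}\label{eq:DR}
U_\infty\not\equiv0\ \text{ if }\gamma<m,\qquad
U_\infty\equiv0\ \text{ if }\gamma>\Upsilon_F .
\end{equation}
The range $m\le\gamma\le\Upsilon_F$ was left open. It shrinks to one point under the
Fisher--KPP condition
\begin{equation}\label{eq:kpp}
F(v)\le mv\qquad\text{for }0\le v\le1,
\end{equation}
which holds for majority voting. Our first result concerns this range. Define
\[
\Gamma(\gamma)=\frac{(\gamma+1)^{(\gamma+1)/2}}{(\gamma-1)^{(\gamma-1)/2}}<\e\gamma .
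\]

\begin{thm}\label{thm:threshold}
There is a $\gamma_c\in[\max\{m,1\},\Upsilon_F]$ such that $U_\infty\not\equiv0$ for
$1<\gamma<\gamma_c$ and $U_\infty\equiv0$ for $\gamma>\gamma_c$. Moreover:
\begin{enumerate}
\item If $\Upsilon_F\le\gamma$, then $U_\infty\equiv0$. If $\Upsilon_F\ge\Gamma(\gamma)$, then
$U_\infty\not\equiv0$. In particular, $\gamma_c\ge\Upsilon_F/\e$.
\item If $\gamma_c>\max\{m,1\}$, then $U_\infty\not\equiv0$ at $\gamma=\gamma_c$. If
$\Upsilon_F>1$, then $\gamma_c=\Upsilon_F$ if and only if \eqref{eq:kpp} holds.
\item For each $\gamma>1$, the supremum of $\Upsilon_F$ over the voting rules with
$U_\infty\equiv0$ equals $\Gamma(\gamma)$. There are voting rules with $m>1$ and
$\gamma_c/m$ arbitrarily large.
\end{enumerate}
\end{thm}

\begin{rem}
Both conditions in (1) are thus optimal in terms of $\Upsilon_F$. The size of $\gamma_c$ is
set by $\Upsilon_F$, and not by the linearization at $0$. Lemma~\ref{lem:var} gives a
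variational criterion that is necessary and sufficient for every $F$ and $\gamma$.
\end{rem}

For the rest of the introduction, let $m>1$. When $\gamma>\gamma_c$, the region where
$u\approx0$ expands. Set
\[
\Sigma(f,\gamma)=\sup_{0<\omega\le1}\frac{1-f\gamma^{-\omega}}\omega,\qquad
c_*=\Sigma(m,\gamma).
\]
In \cite[Theorem 1.9]{DR}, the exponential rate of this expansion is placed between
$\Sigma(\Upsilon_F,\gamma)$ and $c_*$. We will use the second bound, which says that
\begin{equation}\label{eq:DRspeed}
\liminf_{t\to\infty}u(t,\e^{\nu t})\ge\Xi_F\qquad\text{for }\nu>\max\{c_*,0\}.
\end{equation}

To identify the rate, we drop the diffusion and use the variable $\log_\gamma x$. A
\emph{wave} of speed $\sigma>0$ is a nondecreasing $\varphi\colon\RR\to[0,1]$ such that
$\varphi\not\equiv0$, $\varphi(-\infty)=0$, and
\begin{equation}\label{eq:wave}
\sigma\varphi'(\xi)=\varphi(\xi)-F(\varphi(\xi-1)).
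\end{equation}
It is \emph{pushed} if $\varphi(\xi)=O(\e^{\mu\xi})$ as $\xi\to-\infty$ for some $\mu>0$ with
$\sigma\mu<1-m\e^{-\mu}$. Let $\sigma_F$ be the infimum of the speeds of pushed waves, with
$\sigma_F=\infty$ if there are none. This number does not depend on $\gamma$.

\begin{thm}\label{thm:speed}
Let $m>1$ and $\gamma>\gamma_c$. Then $c_F(\gamma)=\min\{c_*,\sigma_F\log\gamma\}$ is positive,
and
\[
\lim_{t\to\infty}u(t,\e^{\nu t})=0\ \text{ for }\nu<c_F(\gamma),\qquad
\liminf_{t\to\infty}u(t,\e^{\nu t})\ge\Xi_F\ \text{ for }\nu>c_F(\gamma).
\]
\end{thm}

\begin{rem}
The rate can be strictly less than $c_*$; see Remark~\ref{rem:pushed}. If $\gamma_c>m$, the
transition is discontinuous: a nontrivial steady state exists at $\gamma_c$, and just above
$\gamma_c$ the rate is bounded away from zero.
\end{rem}

Under \eqref{eq:kpp}, the rate is $c_*$. It was conjectured in \cite[Remark 1.10]{DR} that
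$u(t,\e^{c_*t}\,\cdot)$ then has a nontrivial limit for every $\gamma>m$. The answer involves
a second threshold. Let $\gamma_*>m$ be the unique root in $(1,\infty)$ of
\[
\gamma_*=m(1+\log\gamma_*),\qquad\text{and put}\quad
\lambda=\log\gamma_*,\quad \sigma_*=\frac1{1+\lambda}=m\e^{-\lambda}.
\]
Then $c_*=1-m/\gamma$ for $\gamma\le\gamma_*$, and $c_*=\sigma_*\log\gamma$ for
$\gamma\ge\gamma_*$. For $\gamma>m$, let $\Phi(x)=\varphi(\log_\gamma x)$, where $\varphi$ is
the largest wave of speed $c_*/\log\gamma$ such that, as $\xi\to-\infty$,
\[
\varphi(\xi)\sim\gamma^\xi\ \text{ if }\gamma<\gamma_*,\qquad
\varphi(\xi)\sim|\xi|\e^{\lambda\xi}\ \text{ if }\gamma\ge\gamma_* .
\]
For $\gamma=m$, let $\Phi$ be the solution of Poincar\'e's equation $\Phi(mx)=F(\Phi(x))$ with
$\Phi(x)=x+O(x^2)$. The existence of these profiles is part of the next theorem.

\begin{thm}\label{thm:profile}
Assume \eqref{eq:kpp}, and let $\gamma\ge m>1$. If $\gamma>m$, then
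$A=\lim_{t\to\infty}\e^{(1-m/\gamma)t}\partial_xu(t,0)$ exists in $(0,\infty)$. There is a
continuous $P\colon(0,\infty)\to(0,\infty)$ with $P(\gamma x)=P(x)$ such that, for every
$K<\infty$,
\begin{equation}\label{eq:profile}
\lim_{t\to\infty}\ \sup_{0<x<KL(t)}\Big|u(t,x)-\Phi\Big(\frac{xP(x)}{L(t)}\Big)\Big|=0 .
\end{equation}
If $\Xi_F=1$, one may take $K=\infty$. The functions $L$ and $P$ are as follows.
\begin{enumerate}
\item If $\gamma=m$, then $P\equiv1$ and $L(t)=1/\partial_xu(t,0)\to\infty$. If also
$F(v)=mv-Bv^{2j+1}+o(v^{2j+1})$ for some $B>0$ and some integer $j\ge1$, then
\[
L(t)^{2j}\sim\frac{2jBt}{m^{2j+1}}\prod_{i=1}^j\frac{i(2i+1)}{1-m^{-2i}} .
\]
\item If $m<\gamma<\gamma_*$, then $P\equiv1$ and $L(t)=A^{-1}\e^{c_*t}$.
\item If $\gamma=\gamma_*$, then $P\equiv1$ and $L(t)=A^{-1}(\pi\sigma_*t/2)^{1/2}\e^{c_*t}$.
\item If $\gamma>\gamma_*$, then $L(t)=t^{3\log\gamma/(2\log\gamma_*)}\e^{c_*t}$. For all
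sufficiently large $\gamma$, $P$ is not constant.
\end{enumerate}
\end{thm}

So the conjecture is true for $m<\gamma<\gamma_*$. It is false for every $\gamma\ge\gamma_*$,
since then $u(t,\e^{c_*t}x)\to0$.

\begin{example*}
For the majority of three children, $F(v)=(3v-v^3)/2$. Here $\gamma_c=3/2$ and
$\gamma_*\approx3.283$. At $\gamma=3/2$ the initial position is forgotten, and
$L(t)\sim\sqrt{8t/5}$.
\end{example*}

\begin{rem}
In the variable $\log_\gamma x$, the powers of $t$ in (3) and (4) are the logarithmic shifts
found by Bramson~\cite{Br} for the Fisher--KPP equation. We follow the strategy of
\cite{HNRR,NRR}, which is to approximate the leading edge by a Dirichlet problem and match it
to a wave. For nonlocal and lattice diffusions with a local reaction, see \cite{Gr,BFRZ,Hu}.
For quadratic $F$, equation \eqref{eq:wave} arises for the Yule tree~\cite{CR}, whose
integer-valued height oscillates~\cite{Co}. In our problem a lattice emerges only at large
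scales, where diffusion no longer couples the different orbits $\{\gamma^nx:n\in\ZZ\}$. The
function $P$ records their relative phases.
\end{rem}

\begin{rem}
We do not determine the limiting profile when \eqref{eq:kpp} fails. Nor do we decide whether
$P$ is nonconstant for every $\gamma>\gamma_*$.
\end{rem}

\subsection{The value at the root}

Start the process at $0$ and label each particle alive at time $t$ by its position. Give an
ancestor with threshold $k$ the $k$th largest label of its children, and let $X_t$ be the
label of the root. By \cite[Section 1.1]{DR}, $X_t$ is symmetric and $u(t,x)=\PP(|X_t|\le x)$
for $x>0$.

\begin{cor}\label{cor:law}
Assume \eqref{eq:kpp}, $m>1$, and $\Xi_F=1$. For $m\le\gamma\le\gamma_*$, $X_t/L(t)$ converges
in law to a symmetric $X$ with $\PP(|X|\le x)=\Phi(x)$. For $\gamma>\gamma_*$, $X_t/L(t)$ is
tight as $t\to\infty$. For all sufficiently large $\gamma$, there is no $\ell(t)>0$ for which
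$X_t/\ell(t)$ converges in law to a limit other than $0$.
\end{cor}

\subsection*{Plan of the paper}
Theorem~\ref{thm:threshold} is proved in Section~\ref{sec:threshold}, and
Theorem~\ref{thm:speed} in Section~\ref{sec:speed}. Section~\ref{sec:below} contains parts (1)
and (2) of Theorem~\ref{thm:profile}. The remaining parts and Corollary~\ref{cor:law} are
proved in Section~\ref{sec:above}.

\section{The threshold}\label{sec:threshold}

This section contains the proof of Theorem~\ref{thm:threshold}. We write $b=\log\gamma$ and
extend $F$ by $\pm1$ outside $[-1,1]$. Positive constants $c,C$ may change from line to line.

\subsection{Comparison and monotonicity}

Equation \eqref{eq:pde} has a comparison principle on the half-line
\cite[Proposition 3.2]{DR}. The same proof applies to linear equations whose nonlocal term has
a bounded nonnegative coefficient. It also applies on domains $\{x>x_0(t)\}$, if the ordering
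is known for $x_0(t)/\gamma\le x\le x_0(t)$.

For $x>0$, $u$ is positive, nonincreasing in $t$, and nondecreasing in $x$, and
$u(t,\infty)=1$. By comparison, it is therefore nonincreasing in $\gamma$. By parabolic
estimates, $u(t,\cdot)$ is bounded in $C^2(\RR)$ for $t\ge1$ and tends to $U_\infty$ in
$C^2_{\rm loc}(\RR)$. With $\mathsf B$ a Brownian motion, Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
u(t,x)=\e^{-t}\,\EE\sgn(x+\mathsf B_t)
+\int_0^t\e^{-s}\,\EE F\big(u(t-s,(x+\mathsf B_s)/\gamma)\big)\dif s .
\end{equation}
Differentiating the heat kernel gives
\begin{equation}\label{eq:grad}
0\le\partial_xu\le t^{-1/2}\e^{-x^2/(2t)}+C\min\{\sqrt t,1\}.
\end{equation}
Hence, using the supersolution of \cite[Proposition 3.5]{DR},
\begin{equation}\label{eq:power}
u(t,x)\le Cx^\omega\e^{-(1-\Upsilon_F\gamma^{-\omega})(t-1)}
\qquad\text{for }t\ge1,\ x>0,\ 0<\omega\le1 .
\end{equation}
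The constants in \eqref{eq:grad} and \eqref{eq:power} are absolute.

\subsection{The steady states}

For a nondecreasing $h\colon(0,\infty)\to[0,1]$, let $V_h$ be the bounded solution of
$-\frac12V''+V=F(h)$ with $V(0)=0$. It is the convolution of the odd extension of $F(h)$ with
a symmetric probability density. So $V_h$ is nondecreasing in $x$ and in $h$, and
$V_h(\infty)=F(h(\infty))$. Since $U_\infty=V_h$ for $h=U_\infty(\cdot/\gamma)$, the number
$U_\infty(\infty)$ is a fixed point of $F$.

\begin{lem}\label{lem:var}
We have $U_\infty\not\equiv0$ if and only if some nondecreasing
$h\colon(0,\infty)\to[0,1]$, $h\not\equiv0$, satisfies $V_h(x/\gamma)\ge h(x)$ for all $x>0$.
\end{lem}

\begin{proof}
If $U_\infty\not\equiv0$, take $h=U_\infty(\cdot/\gamma)$. Conversely, the iterates $h_0=h$,
$h_{j+1}=V_{h_j}(\cdot/\gamma)$ increase to a limit $h_\infty$, and $V_{h_\infty}$ is a nonzero
steady state with values in $[0,1]$.
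\end{proof}

\begin{lem}\label{lem:open}
If $\gamma>\max\{m,1\}$ and $U_\infty\equiv0$, then $U_\infty\equiv0$ also for some
$\gamma'<\gamma$.
\end{lem}

\begin{proof}
Fix $\max\{m,1\}<m'<\gamma_1<\gamma$. Choose $\delta>0$ with $F(v)\le m'v$ on $[0,2\delta]$,
and $k\ge3$ with $\gamma_1^k\ge4\Upsilon_F$. Let $\Psi(s)=\delta(s+s^k)$ and
$\gamma'\ge\gamma_1$. Then
\[
F(\Psi(s))\le\frac{m'}{\gamma_1}\Psi(\gamma's)\ \text{ for }s\le1,\qquad
F(\Psi(s))\le2\Upsilon_F\delta s^k\le\frac12\Psi(\gamma's)\ \text{ for }s\ge1 .
\]
Also $s\Psi'\le k\Psi$ and $\Psi''\le k^2\Psi$. So, for a small $\eps>0$, the function
$\Psi(\eps x\e^{-\eps t})$ is a supersolution for every $\gamma'\ge\gamma_1$.

The steady states $U_\infty^{\gamma'}$ are bounded in $C^2$. Their limit points as
$\gamma'\uparrow\gamma$ are steady states for $\gamma$, so $U_\infty^{\gamma'}\to0$ in
$C^1_{\rm loc}$. Thus $U_\infty^{\gamma'}(x)\le\Psi(\eps x)$ for all $x>0$ when $\gamma'$ is
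close to $\gamma$. By comparison, $U_\infty^{\gamma'}(x)\le\Psi(\eps x\e^{-\eps t})$ for all
$t$, and the right side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The existence of $\gamma_c$ follows from \eqref{eq:DR} and monotonicity in $\gamma$.

(1) Let $\Upsilon_F\le\gamma$, and suppose that $a=\sup_{x>0}U_\infty(x)/x$ is positive. The
function $H=ax-U_\infty\ge0$ satisfies $-\frac12H''+H=ax-F(U_\infty(x/\gamma))\ge0$, and
$H/x\to a$ at infinity. By the strong maximum principle and Hopf's lemma, $H>0$ on
$(0,\infty)$ and $H'(0)>0$. So $\inf H/x>0$, contrary to the definition of $a$.

Next, the bounded solution of $-\frac12V''+V=\one_{[\ell,\infty)}$, $V(0)=0$, equals
$\e^{-\sqrt2\ell}\sinh(\sqrt2x)$ on $[0,\ell]$. We have
\begin{equation}\label{eq:Gamma}
\max_{s>0}\e^{-s}\sinh(s/\gamma)=1/\Gamma(\gamma),
\end{equation}
with the maximum attained where $\tanh(s/\gamma)=1/\gamma$. (Taking $s=1$ shows that
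$\Gamma(\gamma)<\e\gamma$, and $\Gamma(\gamma)>2\gamma$ since
$\sinh(s/\gamma)\le\gamma^{-1}\sinh s$.) Let $\Upsilon_F\ge\Gamma(\gamma)$. If $\Upsilon_F=m$,
then \eqref{eq:DR} applies. Otherwise $F(\theta)=\Upsilon_F\theta$ for some $\theta\in(0,1]$.
Take $h=\theta\one_{[\ell,\infty)}$, where $\sqrt2\ell$ is the maximizer in \eqref{eq:Gamma}.
Then $V_h(\ell/\gamma)=F(\theta)/\Gamma(\gamma)\ge\theta$, and Lemma~\ref{lem:var} applies.

(2) The first claim follows from Lemma~\ref{lem:open}. Let $\Upsilon_F>1$. If \eqref{eq:kpp}
holds, then $m=\gamma_c=\Upsilon_F$. If it fails, then $\Upsilon_F>\max\{m,1\}$, so (1) and
Lemma~\ref{lem:open} give $\gamma_c<\Upsilon_F$.

(3) Fix $1/\Gamma(\gamma)<\theta'<\theta<1$. Take $p_n=1$ and
$\eta_{n,k}=\eta_{n,n+1-k}=\frac12$, where $k=\lceil n(1+\theta)/2\rceil$. The nonlinearity is
\[
F_n(v)=\PP\big(\mathrm{Bin}(n,\tfrac{1+v}2)\ge k\big)
-\PP\big(\mathrm{Bin}(n,\tfrac{1-v}2)\ge k\big).
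\]
By binomial large deviations, $F_n\to1$ on $(\theta,1]$, and $F_n'\to0$ uniformly on compact
subsets of $[0,\theta)$. Hence $\Upsilon_{F_n}\to1/\theta$. Let
$0<\eps<\theta'-1/\Gamma(\gamma)$, and take $n$ so large that $F_n(v)\le\eps v$ on
$[0,\theta']$. If $U_\infty\not\equiv0$, then the fixed point $U_\infty(\infty)$ exceeds
$\theta'$, so $U_\infty(\ell/\gamma)=\theta'$ for some $\ell$. Then
$F_n(U_\infty(\cdot/\gamma))\le\eps+\one_{[\ell,\infty)}$, and \eqref{eq:Gamma} gives
$\theta'\le\eps+1/\Gamma(\gamma)$, which is false. So $U_\infty\equiv0$ for large $n$. Letting
$\theta\downarrow1/\Gamma(\gamma)$ and using (1) proves the first claim.

For the second, average $F_n$ with a fixed majority rule whose slope at $0$ exceeds $2$. As
$n\to\infty$, $m$ tends to a number greater than $1$ that does not depend on $\theta$, while
$\liminf\Upsilon_F\ge1/(2\theta)$. Now take $\theta$ small and use
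$\gamma_c\ge\Upsilon_F/\e$.
\end{proof}

\section{The spreading rate}\label{sec:speed}

Here we prove Theorem~\ref{thm:speed}. From now on $m>1$, and we write
\[
v(t,y)=u(t,\gamma^y),\qquad
T_\sigma\psi(\xi)=\int_0^\infty\e^{-s}F(\psi(\xi-1+\sigma s))\dif s .
\]
For bounded $\varphi$, equation \eqref{eq:wave} is equivalent to $\varphi=T_\sigma\varphi$.
Since $1-m\e^{-\mu}<\mu$, all the speeds that we use satisfy $\sigma<1$. For such a speed, we
can fix small $\mu_0,\eps_0>0$ with
\begin{equation}\label{eq:mu0}
\sigma\mu_0+(1+\eps_0)\e^{-\mu_0}<1 .
\end{equation}

\begin{lem}\label{lem:wave}
Let $\varphi$ be a wave of speed $\sigma<1$. Then $\varphi'>0$, $\varphi(\infty)\ge\Xi_F$, and
$F'(\varphi(\infty))\le1$. On each half-line $(-\infty,R]$, we have
$\varphi+|\varphi''|\le C\varphi'$.
\end{lem}

\begin{proof}
We have $\varphi'(\xi)=\int_0^\infty\e^{-s}(F\circ\varphi)'(\xi-1+\sigma s)\dif s$. If
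$\varphi'(\xi)=0$, then $\varphi$ is constant on $[\xi-1,\infty)$, and by iteration on $\RR$.
This is impossible. Restricting the integral to $s\le1/\sigma$ gives, for very negative $\xi$,
\[
\varphi'(\xi)\ge c\,[F(\varphi(\xi))-F(\varphi(\xi-1))]
\ge c\,[F(\varphi(\xi))-\varphi(\xi)]\ge c'\varphi(\xi).
\]
Also $|\varphi''|\le C\varphi$ by \eqref{eq:wave}. This proves the last claim.

The limit $\varphi(\infty)$ is a positive fixed point of $F$, so it is at least $\Xi_F$. If
$F'(\varphi(\infty))>1$, then $\psi=\varphi(\infty)-\varphi>0$ satisfies
$-\sigma\psi'\ge\psi(\cdot-1)-\psi$ for large $\xi$. Integration gives
$\sigma\psi(\xi)\ge\int_{\xi-1}^\xi\psi\ge\psi(\xi)$, contrary to $\sigma<1$.
\end{proof}

\subsection{The subsolution}

The next proof uses a weighted barrier of the type introduced by Fife and McLeod~\cite{FM} and
Rothe~\cite{Ro}. Part (2) will be needed for Theorem~\ref{thm:profile}.

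\begin{lem}\label{lem:sub}
Let $\varphi$ be a wave of speed $\sigma<1$.
\begin{enumerate}
\item If $\varphi$ is pushed, then $\liminf_{t\to\infty}v(t,\sigma't)\ge\varphi(\infty)$ for all
$\sigma'>\sigma$.
\item If $Y\in C^1$, $Y'\ge\sigma$, and $\liminf_{t\to\infty}v(t,Y(t))>0$, then
$\lim_{\xi\to\infty}\liminf_{t\to\infty}v(t,Y(t)+\xi)\ge\varphi(\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), we decrease $\mu$ and $\eps_0$ so that $\varphi=o(\e^{\mu\xi})$ at $-\infty$ and
$\sigma\mu+(m+\eps_0)\e^{-\mu}<1$. Let $\rho$ be smooth and nondecreasing, with
$\rho=\e^{\mu_0\xi}$ for $\xi\ge1$. For $\xi\le-1$, let $\rho=\e^{\mu\xi}$ in case (1) and
$\rho=0$ in case (2). Choose $0<\kappa<2\sigma b$ such that
$(\sigma+\kappa)\mu_0+(1+\eps_0)\e^{-\mu_0}\le1-2\kappa$ and, in case (1),
$(\sigma+\kappa)\mu+(m+\eps_0)\e^{-\mu}\le1-2\kappa$. Consider
\[
V(t,x)=\varphi(\xi)-q(t)\rho(\xi),\qquad \xi=\log_\gamma x-Y_1(t),
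\]
where $0<q\le q_0$, $q'\ge-\kappa q$, and $Y_1'\ge\sigma+C_0q$. We will choose $R\ge2$ large,
then $C_0\ge1$ large, and then $q_0\le\kappa/C_0$ small.

Suppose that $V$ first touches $u$ from below at $(t,x)$, in a region that contains $x/\gamma$
and the point where $\xi=R$. Since $\partial_xu\ge0$, we have $\varphi'-q\rho'\ge0$ there. So
\eqref{eq:wave} gives
\begin{equation}\label{eq:touch}
0\le\partial_tV-\tfrac12\partial_x^2V-F(V(t,x/\gamma))+V
\le-C_0q\varphi'+qJ+\tfrac12|\partial_x^2V|,
\end{equation}
where $J=(\sigma+\kappa)\rho'+(\kappa-1)\rho+a\rho(\xi-1)$, and $a$ is the difference quotient
of $F$ between $\varphi(\xi-1)-q\rho(\xi-1)$ and $\varphi(\xi-1)$.

If $\xi\ge R$, the monotonicity of $u$ gives $V(t,x)\ge\varphi(R)-q\rho(R)$. Hence
$q\rho(\xi-1)\le\varphi(\infty)-\varphi(R)+q_0\rho(R)$ is small, and $a\le1+\eps_0$ by
Lemma~\ref{lem:wave}. If $\xi\le-R$, then $V(t,x)>0$ gives $q\rho(\xi-1)\le\varphi(-R)$, so
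$a\le m+\eps_0$. In both cases $J\le-\kappa\rho$. On $[-R,R]$ we have
$J+\kappa\rho\le(C_0-1)\varphi'$ once $C_0$ is large. Finally,
$|\partial_x^2V|\le Cx^{-2}(\varphi'+\rho)$ by Lemma~\ref{lem:wave}. So \eqref{eq:touch}
implies $0\le(-\kappa q+Cx^{-2})(\varphi'+\rho)$. Thus there is a $C_1$ such that no touching
can occur where $x^2\ge C_1/q(t)$.

(1) Take $q$ constant and $Y_1=K+(\sigma+C_0q)t$. Then $V<1$, and $V<0$ for $\xi$ outside a
compact set. For large $K$, we have $x^2\ge C_1/q$ wherever $V\ge0$. So $u\ge V$ for all
$t\ge0$. If $\sigma+C_0q<\sigma'$, this gives
$\liminf v(t,\sigma't)\ge\varphi(\xi)-q\rho(\xi)$ for each $\xi$. Let $q\to0$ and then
$\xi\to\infty$.

(2) Take $T$ large, so that $v(t,Y(t))\ge h>0$ for $t\ge T$. Let $q=q_0\e^{-\kappa(t-T)}$ and
$Y_1=Y+K+C_0\int_T^tq$. We work in the region $t\ge T$, $\log_\gamma x\ge Y(t)$. There
$x^2\ge C_1/q(t)$, because $\kappa<2\sigma b$ and $T$ is large. For large $K$, we have $V<h$
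when $\log_\gamma x\le Y(t)+1$. We also have $V<u$ in the region at time $T$ for large $K$,
since $\sup(\varphi-q_0\rho)<1=u(T,\infty)$. As $V\to-\infty$ when $x\to\infty$, it follows
that $u\ge V$ throughout the region. The claim follows since $q\to0$ and $Y_1-Y$ is bounded.
\end{proof}

\subsection{The supersolution}

For $\sigma,\delta,\mu>0$, let $\psi_{\sigma,\delta}$ be the continuous function that equals
$\delta\e^{\mu\xi}$ for $\xi\le0$ and solves \eqref{eq:wave} for $\xi>0$. We say that it
\emph{escapes} if it reaches $1$ at some $\xi_1>0$ and has positive derivative on $(0,\xi_1]$.

\begin{lem}\label{lem:shoot}
If $0<\sigma_0<\sigma_F$ and $\sigma_0\mu<1-m\e^{-\mu}$, then $\psi_{\sigma_0,\delta}$ escapes
for all small $\delta$.
\end{lem}

\begin{proof}
Choose $m'>m$ with $\kappa:=1-m'\e^{-\mu}>\sigma_0\mu$, and $h\in(0,1)$ with $F(s)\le m's$ on
$[0,h]$. Let $\delta<h$, $\sigma\le\sigma_0$, and $\psi=\psi_{\sigma,\delta}$. If $\xi\ge0$,
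$\psi'\ge\mu\psi$ to the left of $\xi$, and $\psi(\xi-1)\le h$, then
\begin{equation}\label{eq:cone}
\sigma\psi'(\xi+)\ge\kappa\psi(\xi)>\sigma\mu\psi(\xi).
\end{equation}
So \eqref{eq:cone} persists as long as $\psi(\xi-1)\le h$, and in particular on $[0,1]$. If
$\Upsilon_F\e^{-\kappa/\sigma}<1-\kappa$, it persists for all $\xi\ge1$ as well, because it
implies $\psi(\xi-1)\le\e^{-\kappa/\sigma}\psi(\xi)$. Thus $\psi$ escapes for all
$\sigma\le\sigma_1$, where $\sigma_1>0$ does not depend on $\delta$.

The set of $\sigma$ for which $\psi$ escapes is open. So is the set for which $\psi'$ has a
first zero $\xi_0$ with $\psi(\xi_0)\le1$. Indeed, in that case $\xi_0>1$,
$\psi(\xi_0)=F(\psi(\xi_0-1))<1$, and
$\sigma\psi''(\xi_0)=-(F\circ\psi)'(\xi_0-1)<0$. These two sets are disjoint. If
$\psi_{\sigma_0,\delta}$ does not escape, then by connectedness some
$\sigma\in[\sigma_1,\sigma_0]$ lies in neither. For that $\sigma$, $\psi$ is increasing and
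less than $1$ on $\RR$.

Suppose that this happens along a sequence $\delta\to0$. Translate these functions so that
they equal $h$ at $0$. By \eqref{eq:cone}, they are at most $h\e^{\mu\xi}$ for $\xi\le0$. Since
$\psi'\le\psi/\sigma_1$, they are equicontinuous, and they solve \eqref{eq:wave} on half-lines
that exhaust $\RR$. A subsequence converges to a pushed wave of speed at most $\sigma_0$. This
contradicts $\sigma_0<\sigma_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
The claim for $\nu>c_F(\gamma)$ follows from \eqref{eq:DRspeed} and Lemma~\ref{lem:sub}(1).
Comparing that lemma with \eqref{eq:power} for one value $\gamma>\Upsilon_F$ shows that
$\sigma_F>0$. Also $c_*>0$, since $\gamma>m$.

Let $\nu<c_F(\gamma)$, and choose positive $\sigma,\sigma_0$ with
$\nu<\sigma b<\sigma_0b<c_F(\gamma)$. Since $\sigma_0b<c_*$, there is a $\mu\in(0,b]$ with
$\sigma_0\mu<1-m\e^{-\mu}$. For small $\delta$, the function $\psi=\psi_{\sigma_0,\delta}$
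escapes, and $\psi-F(\psi(\cdot-1))\ge\sigma_0\psi'$ for $\xi\ne0$. Mollify $\psi$ at a small
scale. Since $\sigma<\sigma_0$, this gives a smooth $\tilde\psi$ that is a multiple of
$\e^{\mu\xi}$ for $\xi\le-1$, increases to $1$ at some $\xi_2$, and satisfies
\[
\tilde\psi-F(\tilde\psi(\cdot-1))-\sigma\tilde\psi'\ge c\tilde\psi
\qquad\text{on }(-\infty,\xi_2].
\]
Let $V=\tilde\psi(\min\{\xi,\xi_2\})$, with $\xi=\log_\gamma x-\sigma t-K$. For $\xi\le-1$, $V$
is concave in $x$, since $\mu\le b$. For $-1\le\xi<\xi_2$, we have
$|\partial_x^2V|\le C\gamma^{-2K}$. So $V$ is a supersolution when $K$ is large. Since
$u(t,\cdot)\to0$ in $C^1_{\rm loc}$, we have $u(T,\cdot)\le V(0,\cdot)$ for some $T$. Hence
$u(t,\e^{\nu t})\le V(t-T,\e^{\nu t})\to0$.
\end{proof}

\begin{rem}\label{rem:pushed}
Pushed waves do occur. Let $1<\Upsilon<\Upsilon_F$, and pick $\theta>0$ with
$F(\theta)>\Upsilon\theta$. If $u(t,x)\ge\theta$, then $F(u(t',x'/\gamma))\ge F(\theta)$ for
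$t'\le t$ and $x'\ge\gamma x$. Duhamel's formula on the half-line then gives
$u(t+\log\Upsilon,\gamma x+K)\ge\theta$, with $K$ independent of $t$ and $x$. By iteration,
$c_F(\gamma)\le b/\log\Upsilon_F$. For $\gamma\ge\gamma_*$, this is less than $c_*$ once
$\log\Upsilon_F>1+\lambda$. The last condition holds for the rules in
Theorem~\ref{thm:threshold}(3) that have $m$ bounded and $\gamma_c$ large.
\end{rem}

\section{The profile below the second threshold}\label{sec:below}

In this section we prove parts (1) and (2) of Theorem~\ref{thm:profile}. For the rest of the
paper we assume \eqref{eq:kpp} and $\gamma\ge m$. Let $g(s)=F(s)/(ms)$, with $g(0)=1$. On
$[0,1]$, we have $c\le g\le1$ and $1-g(s)\le Cs$.

\subsection{From the leading edge to the wave}

We first show that it is enough to understand $u$ where it is small. Let $\gamma>m$ and
$\sigma=c_*/b$. Put $E(\xi)=\e^{b\xi}$ if $\gamma<\gamma_*$, and
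$E(\xi)=(1-\xi)\e^{\lambda\xi}$ if $\gamma\ge\gamma_*$. In both cases
$\sigma E'=E-mE(\cdot-1)$ and $E(0)=1$.

\begin{prop}\label{prop:crit}
Let $\vartheta$ be continuous and $1$-periodic. Let $Y\in C^1$ satisfy $Y'\ge\sigma$ and
$Y'\to\sigma$. Denote by $\varphi^+(\xi)$ and $\varphi^-(\xi)$ the upper and lower limits of
$v(t,y)$ as $t\to\infty$ and $y+\vartheta(y)-Y(t)\to\xi$. Suppose that $\varphi^+\le E$ on
$(-\infty,0]$, and that $\varphi^-/E\to1$ at $-\infty$. Then $\varphi^+=\varphi^-$, and this
function is the largest wave of speed $\sigma$ that is asymptotic to $E$ at $-\infty$.
\end{prop}

\begin{proof}
The functions $\varphi^\pm$ are nondecreasing, since $v$ is nonincreasing in $t$. As
$x\to\infty$, we have $\log_\gamma((x+\mathsf B_s)/\gamma)=\log_\gamma x-1+o(1)$. So Fatou's
lemma in \eqref{eq:duhamel} gives
\[
\varphi^+\le T_\sigma\varphi^+,\qquad \varphi^-\ge T_\sigma\varphi^- .
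\]
If $0\le\psi\le1$ and $\psi\le E$ on $(-\infty,0]$, then for $\xi\le0$,
\[
T_\sigma\psi(\xi)\le\int_0^{-\xi/\sigma}\e^{-s}mE(\xi-1+\sigma s)\dif s+\e^{\xi/\sigma}=E(\xi).
\]
So the iterates $T_\sigma^n\varphi^+$ increase to a wave that is asymptotic to $E$ and lies
above $\varphi^+$. It remains to prove that $\varphi^-\ge\varphi$ for every wave $\varphi$ of
speed $\sigma$ that is asymptotic to $E$. We use the sliding method~\cite{BN}, and write
$\varphi_h=\varphi(\cdot-h)$.

Lemma~\ref{lem:sub}(2), applied to $Y$ plus a constant, gives
$\varphi^-(\infty)\ge\varphi(\infty)$. By Lemma~\ref{lem:wave}, we can fix $R$ such that
$F'(s)\le1+\eps_0$ whenever $\varphi^-(R)\le s\le\varphi(\infty)$. Suppose that
$\varphi^-\ge\varphi_h$ on $(-\infty,R]$. Then $\psi=(\varphi_h-\varphi^-)_+$ satisfies
\[
\psi(\xi)\le(1+\eps_0)\int_0^\infty\e^{-s}\psi(\xi-1+\sigma s)\dif s .
\]
The quantity $\sup\e^{-\mu_0\xi}\psi(\xi)$ is finite, so by \eqref{eq:mu0} it vanishes. Thus
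$\varphi^-\ge\varphi_h$ on all of $\RR$.

For each $h>0$, we have $\varphi^->\varphi_h$ near $-\infty$. Hence $\varphi^-\ge\varphi_h$ for
large $h$. Let $h_*$ be the infimum of such $h>0$, and suppose that $h_*>0$. Then
$\varphi^-\ge T_\sigma\varphi^-\ge\varphi_{h_*}$. If the last two functions agree at $\xi_0$,
then $\varphi^-=\varphi_{h_*}$ almost everywhere on $[\xi_0-1,\infty)$. By continuity, they then
agree at $\xi_0-1$ too. Iteration contradicts the behavior at $-\infty$. So the continuous
function $T_\sigma\varphi^--\varphi_{h_*}$ is positive. Since $\varphi^-\ge\varphi_{h_*/2}$
near $-\infty$, we get $\varphi^-\ge\varphi_h$ on $(-\infty,R]$, and hence on $\RR$, for some
$h<h_*$. This contradiction shows that $h_*=0$.
\end{proof}

The equality $\varphi^+=\varphi^-$ means locally uniform convergence. By the monotonicity of
$u$ in $x$, it implies \eqref{eq:profile} with $L=\gamma^{Y}$ and
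$P(\gamma^y)=\gamma^{\vartheta(y)}$. If $\Xi_F=1$, then $\varphi(\infty)=1$, so $K=\infty$ is
allowed.

\subsection{The solution near the origin}

Put $r=m/\gamma$ and $c_1=1-r$. For $x\in\RR^3$, define $w(t,x)=\e^{c_1t}u(t,|x|)/|x|$. By
\eqref{eq:power}, $w$ is bounded for $t\ge1$. It solves
\[
\partial_tw=\mathcal Aw-Q,\qquad \mathcal Af=\tfrac12\Delta f+r[f(x/\gamma)-f(x)],
\]
where $Q=r[1-g(u(t,|x|/\gamma))]\,w(t,x/\gamma)\ge0$. The operator $\mathcal A$ generates a
Brownian motion $R_s$ in $\RR^3$ that is divided by $\gamma$ at the jumps of a Poisson process
$N$ of rate $r$. Let $\mathcal P_s$ be its semigroup, so that
\begin{equation}\label{eq:wduh}
w(t)=\mathcal P_{t-T}w(T)-\int_T^t\mathcal P_{t-s}Q(s)\dif s .
\end{equation}

\begin{lem}\label{lem:erg}
The process $R$ has a stationary law $\varpi$ with finite moments of all orders. For
$0<\eta\le1$ and $\kappa_\eta=r(1-\gamma^{-\eta})$,
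\[
\EE_x|R_s|^\eta\le|x|^\eta\e^{-\kappa_\eta s}+C,\qquad
|\mathcal P_sf(x)-\varpi(f)|\le C\|f\|_\infty(1+|x|)^\eta\e^{-\kappa_\eta s}.
\]
\end{lem}

\begin{proof}
Given $N$, $R_s$ is Gaussian with mean $\gamma^{-N_s}x$ and variance
$V_s=\int_0^s\gamma^{-2(N_s-N_{s'})}\dif s'$ in each coordinate. By time reversal, $V_s$ has
the law of $\int_0^s\gamma^{-2N_{s'}}\dif s'$. As $s\to\infty$, the latter increases to
$\sum_{j\ge0}\gamma^{-2j}e_j$, where the $e_j$ are independent exponentials of rate $r$. This
gives $\varpi$. It also gives the first bound, since $\EE\gamma^{-\eta N_s}=\e^{-\kappa_\eta s}$.
For $s\ge1$, we have $V_s\ge\gamma^{-2(N_s-N_{s-1})}$. So the conditional laws started from $x$
and $x'$ are within $\min\{1,\gamma^{-N_{s-1}}|x-x'|\}$ in total variation. Bound this by
$\gamma^{-\eta N_{s-1}}|x-x'|^\eta$, and average over $N$ and over $x'$ with law $\varpi$.
\end{proof}

Let $M(t)=\varpi(w(t,\cdot))$. Then $M'=-\varpi(Q)\le0$.

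\begin{prop}\label{prop:A}
Let $\gamma>m$. Then $A=\lim M(t)$ is positive. If $\nu<\min\{c_1,rb\}$, then
$\sup_{|x|\le\e^{\nu t}}|w(t,x)-A|$ decays exponentially. Moreover,
$\e^{c_1t}u(t,x)\to Ax$ in $C^2_{\rm loc}(\RR)$.
\end{prop}

\begin{proof}
By the Feynman--Kac formula,
\[
M(t)=\EE_\varpi\Big[w(1,R_{t-1})\prod_sg\big(u(t-s,|R_s|)\big)\Big],
\]
with the product taken over the jump times $s\le t-1$. We have
$\log g(u(s,|x|))\ge-C|x|\e^{-c_1s}$ for $s\ge1$, and $w(1,x)\ge c/(1+|x|)$. Jensen's
inequality now bounds $M(t)$ below by a positive constant.

For $0<\eta\le1$, we have $Q\le C(|x|\e^{-c_1t})^\eta$. So \eqref{eq:wduh} and
Lemma~\ref{lem:erg} give, for $1\le T\le t$,
\begin{equation}\label{eq:wA}
-I_1-I_2\le w(t,x)-A\le I_1,
\end{equation}
where
\[
I_1=C(1+|x|)^\eta\e^{-\kappa_\eta(t-T)}+C\e^{-\eta c_1T},\qquad
I_2=C|x|^\eta\int_T^t\e^{-\kappa_\eta(t-s)-\eta c_1s}\dif s .
\]
Since $\kappa_\eta/\eta\to rb$ as $\eta\to0$, we can choose $\eta$ with $\kappa_\eta>\eta\nu$.
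Taking $T=\eps t$ with $\eps$ small gives the exponential decay. The convergence of derivatives
follows from interior parabolic estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(2)]
The condition $\gamma<\gamma_*$ says that $c_1<rb$. Choose $\eta$ with $\kappa_\eta>\eta c_1$,
so that $I_2\le C(|x|\e^{-c_1t})^\eta$. In \eqref{eq:wA}, let $t\to\infty$ with
$A|x|\e^{-c_1t}\to\e^{b\xi}$, and then let $T\to\infty$. With $\vartheta=0$ and
$Y=\sigma t-\log_\gamma A$, we obtain
\[
(1-C\e^{\eta b\xi})\e^{b\xi}\le\varphi^-(\xi)\le\varphi^+(\xi)\le\e^{b\xi}.
\]
Now apply Proposition~\ref{prop:crit}.
\end{proof}

\subsection{The critical case}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(1)]
Now $r=1$ and $c_1=0$. The function $a(t)=\sup w(t,\cdot)\ge M(t)$ is nonincreasing. It tends
to $0$, by Theorem~\ref{thm:threshold}(1) and the bound $w\le1/|x|$. Also $Q\le C|x|a(t)^2$.

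Starting from a large $t_0$, define $t_{n+1}=t_n+3\kappa_1^{-1}\log(1/a_n)$, where
$a_n=a(t_n)$, and put $M_n=M(t_n)$. For $t\ge t_{n+1}$ and $|x|\le a_n^{-2}$, \eqref{eq:wduh}
and Lemma~\ref{lem:erg} give
\begin{equation}\label{eq:critw}
-Ca_n^2(1+|x|+t-t_n)\le w(t,x)-M_n\le Ca_n^2 .
\end{equation}
For $|x|>a_n^{-2}$, we have $w\le a_n^2$. Therefore
\[
a_{n+1}\le M_n+Ca_n^2,\qquad M_{n+1}\ge M_n-Ca_n^2\log(1/a_n).
\]

Suppose that $M_n<a_n^{3/2}$ for all large $n$. Then eventually
$a_{n+1}\le a_n^{4/3}=a_n\e^{-\kappa_1(t_{n+1}-t_n)/9}$, so $a_n\le C\e^{-\kappa_1t_n/9}$. On
the other hand, monotonicity in $\gamma$ and Proposition~\ref{prop:A} give
$a(t)\ge u(t,1)\ge c_{\gamma'}\e^{-(1-m/\gamma')t}$ for every $\gamma'>m$. This is a
contradiction when $\gamma'$ is close to $m$.

So $M_n\ge a_n^{3/2}$ for some arbitrarily large $n$. For such $n$, both $M_{n+1}/M_n$ and
$a_{n+1}/M_n$ equal $1+O(a_n^{1/3})$, so the inequality passes to $n+1$. Hence
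$a_n\sim M_n\sim M_{n+1}$. It follows that $a(t)\sim M(t)$ and $M'/M\to0$. Using
\eqref{eq:critw} for $t\in[t_{n+1},t_{n+2}]$, we find that
\begin{equation}\label{eq:critw2}
w(t,x)=M(t)\big[1+o(1)+O(M(t)|x|)\big]\qquad\text{for }|x|\le1/M(t).
\end{equation}
In particular, $L(t)\sim1/M(t)$.

For $x>0$, let $\Phi^\pm(x)$ be the upper and lower limits of $u(t,L(t)x')$ as $t\to\infty$
and $x'\to x$. Then $\Phi^\pm(x)=x+O(x^2)$. By Fatou's lemma in \eqref{eq:duhamel},
$\Phi^+(x)\le F(\Phi^+(x/m))$ and $\Phi^-(x)\ge F(\Phi^-(x/m))$. Iterating, we obtain
\[
0\le\Phi^+(x)-\Phi^-(x)\le Cx^2m^{-2n}\prod_{i=1}^n(m+Cxm^{-i})\longrightarrow0 .
\]
So $\Phi=\Phi^\pm$ solves Poincar\'e's equation, and the same estimate gives uniqueness. This
proves \eqref{eq:profile}. Since $\Phi(\infty)$ is a positive fixed point of $F$, we may take
$K=\infty$ if $\Xi_F=1$.

Finally, suppose that $F$ has the stated expansion. Then $Q\le C|x|^{2j}a^{2j+1}$. By
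\eqref{eq:critw2} and dominated convergence,
\[
M'\sim-Bm^{-2j-1}\varpi(|x|^{2j})M^{2j+1}.
\]
Stationarity gives $(1-m^{-2i})\varpi(|x|^{2i})=i(2i+1)\varpi(|x|^{2i-2})$. Integrating
$(M^{-2j})'$ yields the asymptotics of $L$.
\end{proof}

\section{The profile at and above the second threshold}\label{sec:above}

This section completes the proof of Theorem~\ref{thm:profile}. Let $\gamma\ge\gamma_*$ and
$\sigma=\sigma_*$. We first show that the diffusion term is exponentially small. The leading
edge is then described by a Poisson process killed on a line.

\subsection{The diffusion term}

\begin{lem}\label{lem:uxx}
There are $C,\eps>0$ such that $\|\partial_x^2u(t,\cdot)\|_\infty\le C\e^{-\eps t}$ for
$t\ge2$. They can be chosen independently of $\gamma$ when $\gamma\ge2\max F'$.
\end{lem}

\begin{proof}
Let $p=\partial_xu$, $W=-\partial_tu$, $a=F'(u(t,x/\gamma))$, and
$\mathcal D=\partial_t-\frac12\partial_x^2+1$. Then
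\[
\mathcal Dp=\gamma^{-1}a\,p(t,x/\gamma),\qquad \mathcal DW=a\,W(t,x/\gamma).
\]
Duhamel's formula gives $\|\partial_xp(t)\|_\infty\le C\sup_{t-1\le s\le t}\|p(s)\|_\infty$, so
it suffices to bound $p$. If $\gamma\ge2\max F'$, then $p\le C\e^{-t/2}$ for $t\ge1$, by
\eqref{eq:grad} and comparison.

In general, we compare $p$ with a power of $W$. For $h>0$, \eqref{eq:duhamel} gives
$1-u(h,x)\ge\e^{-h}[1-\erf(x/\sqrt{2h})]$. Also $\mathcal D[u(t,x)-u(t+h,x)]\ge0$ for $x>0$.
Hence
\[
u(t,x)-u(t+h,x)\ge\e^{-t-h}\big[\erf(x/\sqrt{2t})-\erf(x/\sqrt{2t+2h})\big].
\]
Dividing by $h$ and letting $h\to0$, we get
\begin{equation}\label{eq:Wlow}
W(t,x)\ge c\,\e^{-t}xt^{-3/2}\e^{-x^2/(2t)}\qquad\text{for }t,x>0 .
\end{equation}
Choose $\theta\in[\frac12,1)$ with $(r/\max F')^{1-\theta}\ge1/\gamma$, and let
$V=W^\theta\e^{-(1-\theta)c_1t}$. By the concavity of $s\mapsto s^\theta$ and the
arithmetic--geometric mean inequality,
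\[
\mathcal DV\ge V\Big[\theta a\frac{W(t,x/\gamma)}{W(t,x)}+(1-\theta)r\Big]
\ge a^\theta r^{1-\theta}V(t,x/\gamma)\ge\gamma^{-1}a\,V(t,x/\gamma).
\]

Let $x_0(t)=\min\{\sqrt t,1\}$. We claim that $p\le CV$ for $x_0(t)/\gamma\le x\le x_0(t)$. For
bounded $t$, this follows from \eqref{eq:grad} and \eqref{eq:Wlow}, since $\theta\ge\frac12$.
For large $t$, Proposition~\ref{prop:A} and \eqref{eq:pde} give $\e^{c_1t}p\to A$ and
$\e^{c_1t}W\to c_1Ax$ locally uniformly, which proves the claim. The bounds \eqref{eq:grad} and
\eqref{eq:Wlow} also give $p-CV\le C\sqrt t$ for $t\le1$ and $x\ge x_0(t)$. By comparison,
$p\le CV$ for all $x\ge x_0(t)$.

Since $W$ is bounded for $t\ge1$, we get $p\le C\e^{-(1-\theta)c_1t}$ for $t,|x|\ge1$. For
$|x|\le1$, we have $p\le C\e^{-c_1t}$ by Proposition~\ref{prop:A}.
\end{proof}

\subsection{The cut-off problem}

Set $(\beta,A_0)=(\frac12,A)$ if $\gamma=\gamma_*$, and $(\beta,A_0)=(\frac32,0)$ if
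$\gamma>\gamma_*$. Write $d=\sigma t-y$ and $z_0=\e^{\lambda d}v$. Since
$1-\lambda\sigma=m\e^{-\lambda}=\sigma$, we have
\[
\partial_tz_0=\sigma\big[g(v(t,y-1))z_0(t,y-1)-z_0\big]
+\tfrac12\e^{\lambda d}(\partial_x^2u)(t,\gamma^y).
\]
Fix $0<\delta<\min\{\sigma,\eps/(2\lambda)\}$. By Lemma~\ref{lem:uxx}, the last term is
exponentially small in $t$ for $d\le\delta t+3$. For $|d-\delta t|\le3$, the difference
$z_0-A_0$ is also exponentially small. If $\gamma=\gamma_*$, this follows from
Proposition~\ref{prop:A}, since then $z_0=w$ and $c_1=rb=\sigma b$. If $\gamma>\gamma_*$, use
\eqref{eq:power} with $\omega b=\lambda+\eta$ and $\eta=\min\{\delta/2,b-\lambda\}$, which
gives $z_0\le C\e^{-\eta d+\eta^2t}$.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on
$[1,\infty)$. For $(t,y)\in\RR^2$, define
\[
z=A_0+\chi(t-2)\chi(\delta t+2-d)(z_0-A_0)\ge0 .
\]
Let $G(t,y)=g(v(t,y-1))$ if $t\ge3$ and $d\le\delta t$, and let $G=1$ otherwise. With a smaller
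$\eps$, the preceding bounds show that
\begin{equation}\label{eq:z}
\partial_tz=\sigma[Gz(t,y-1)-z]+f,\qquad
|f|\le C\e^{-\eps t}\one\{t\ge2,\ d\le\delta t+2\}.
\end{equation}
The absorption term $S=\sigma(1-G)z(t,y-1)$ satisfies
\begin{equation}\label{eq:S}
0\le S\le C\e^{-\lambda d}z(t,y-1)^2 .
\end{equation}

Now let $N$ be a Poisson process of rate $\sigma$. Along the path $(t-s,y-N_s)$, the variable
$d$ becomes the martingale $D_s=d-\sigma s+N_s$. For any almost surely finite stopping time
$\tau'$, Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
z(t,y)=\EE z(t-\tau',y-N_{\tau'})+\EE\int_0^{\tau'}(f-S)(t-s,y-N_s)\dif s .
\end{equation}
For $d>0$, let $\tau$ be the first time at which $D_s=0$. Put
$q_s(d,d')=\PP_d(\tau>s,\ D_s=d')$. Dynkin's formula for $\e^{-\lambda D/2}$ shows that
\begin{equation}\label{eq:green}
\EE_d\int_0^\tau\e^{-\lambda D_s/2}\dif s\le C .
\end{equation}

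\begin{lem}\label{lem:poisson}
For $s\ge1$ and $d,d'>0$,
\[
\PP_d(\tau=s)\le Cds^{-3/2},\qquad \PP_d(\tau\ge s)\le Cds^{-1/2},\qquad
q_s(d,d')\le Cd(1+d')^2s^{-3/2}.
\]
Let $s\to\infty$ with $d=o(\sqrt s)$. Then $\PP_d(\tau\ge s)\sim d\sqrt{2/(\pi\sigma s)}$. If
$\sigma s-d\in\ZZ$, then $\PP_d(\tau=s)\sim c_0ds^{-3/2}$, where $c_0=(2\pi\sigma^3)^{-1/2}$. If
$\sigma s+d'-d\in\ZZ$, then $q_s(d,d')=(h(d')+o(1))ds^{-3/2}$ for some function $h$, uniformly
for bounded $d'$.
\end{lem}

\begin{proof}
The process $D$ has no downward jumps. The ballot theorem~\cite{Ta} gives
\[
\PP_d(\tau=s)=\frac d{\sigma s}\,\PP(N_s=\sigma s-d).
\]
The statements about $\tau$ follow from Stirling's formula. So does the bound
$\PP_{d'}(\tau=s')\ge c(1+d')^{-2}$ for $\sigma s'=d'+\lfloor d'^2\rfloor$. The Markov property
gives $q_s(d,d')\PP_{d'}(\tau=s')\le\PP_d(\tau=s+s')$, and hence the bound on $q_s$. It also
gives
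\[
\PP_d(\tau=s+d'/\sigma)=\sum_{0\le j<d'}q_s(d,d'-j)\,\PP_{d'-j}(\tau=d'/\sigma).
\]
The coefficient of the term $j=0$ is $\e^{-d'}$. The last claim follows by induction on
$\lceil d'\rceil$.
\end{proof}

\subsection{The leading edge}

\begin{lem}\label{lem:rough}
For $t\ge2$, we have $z(t,y)\le C(1+d_+)t^{-\beta}\log^4t$.
\end{lem}

\begin{proof}
We may assume that $t$ is large. Let $k=(2/\lambda)\log t$. If $d\le-k$, then $z\le t^{-2}$,
since $v\le1$. Otherwise, use \eqref{eq:dynkin} with $\tau'$ the hitting time of $-k$, and drop
$S$. The first term is at most $t^{-2}+A_0\PP_{d+k}(\tau\ge t-3)$. Split the integral of $f$ at
$s=t/2$. By Lemma~\ref{lem:poisson}, its expectation is at most
\[
C\e^{-\eps t/2}+C(d+k)t^{-3/2}\int_2^{t/2}\e^{-\eps t'}(t'+k)^3\dif t' .
\]
These bounds give the claim.
\end{proof}

\begin{prop}\label{prop:alpha}
There is a continuous, positive, $1$-periodic function $\alpha$ such that
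\begin{equation}\label{eq:alpha}
t^\beta z(t,y)/d-\alpha(y)\to0\quad\text{as }t\to\infty,
\text{ uniformly for }\log^5t\le d\le3\log^5t .
\end{equation}
If $\gamma=\gamma_*$, then $\alpha\equiv A\sqrt{2/(\pi\sigma)}$.
\end{prop}

\begin{proof}
Use \eqref{eq:dynkin} with $\tau'=\tau$, and sort the contributions by the time $t'=t-s$ at
which $z$, $f$, or $S$ is evaluated. By Lemma~\ref{lem:rough}, \eqref{eq:S}, and
\eqref{eq:green}, the times $t'\ge t/2$ contribute $O(t^{-\beta}\log^4t)=o(dt^{-\beta})$. The
times $t'\le2$ contribute $A_0\PP_d(\tau\ge t-2)$. What remains is
\begin{equation}\label{eq:middle}
\sum_{\substack{2<t'<t/2\\ \sigma t'\in y+\ZZ}}\PP_d(\tau=t-t')\,z(t',\sigma t')
+\int_2^{t/2}\sum_{\substack{y'\in y+\ZZ\\ y'<\sigma t'}}
q_{t-t'}(d,\sigma t'-y')\,(f-S)(t',y')\dif t' .
\end{equation}
By Lemmas~\ref{lem:poisson} and~\ref{lem:rough}, the part with $t'\in[n,n+1]$ is at most
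$Cdt^{-3/2}n^{-\beta}\log^8n$ in absolute value.

If $\beta=\frac12$, then \eqref{eq:middle} is $O(dt^{-1}\log^8t)$, and the proposition follows
from the asymptotics of $\PP_d(\tau\ge t-2)$.

If $\beta=\frac32$, the bound is summable in $n$. By Lemma~\ref{lem:poisson} and dominated
convergence, \eqref{eq:alpha} holds with
\[
\alpha(y)=c_0\sum_{\sigma t'\in y+\ZZ}z(t',\sigma t')
+\int_2^\infty\sum_{\substack{y'\in y+\ZZ\\ y'<\sigma t'}}h(\sigma t'-y')\,(f-S)(t',y')\dif t' .
\]
This function is periodic. By \eqref{eq:alpha}, it is a locally uniform limit of continuous
functions, so it is continuous.

To prove positivity, we use the multiplicative form of \eqref{eq:dynkin},
\[
z(t,y)=\EE\big[\Pi_{\tau'}z(t-\tau',y-N_{\tau'})\big]
+\EE\int_0^{\tau'}\Pi_sf(t-s,y-N_s)\dif s,
\]
where $\Pi_s$ is the product of $G(t-s',y-N_{s'-})$ over the jump times $s'\le s$. Fix a large
$t_1$ with $\sigma t_1\in y+\ZZ$, and take $\tau'=\min\{\tau,t-t_1\}$. On the event
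$\{\tau=t-t_1\}$, the path leaves the site $\sigma t_1+i$, for $i\ge1$, at a time
$t'\ge t_1+i/\sigma$. There $1-G\le Cv(t',\sigma t')\le Ct'^{-5/4}$, by Lemma~\ref{lem:rough}.
So $\Pi_\tau\ge\frac12$ on this event if $t_1$ is large. We bound the integral of $f$ by
Lemma~\ref{lem:poisson} and let $t\to\infty$, to obtain
\begin{equation}\label{eq:pos}
\alpha(y)\ge\tfrac12c_0\,v(t_1,\sigma t_1)-C\e^{-\eps t_1/2}.
\end{equation}
Let $0<\eta<\min\{1,\eps/2\}$. Since $c_*=\sigma b$, \eqref{eq:DRspeed} gives
$v((1-\eta)t_1,\sigma t_1-1)\ge c$ for large $t_1$. Duhamel's formula on the half-line then
gives $v(t_1,\sigma t_1)\ge c\,\e^{-\eta t_1}$. So the right side of \eqref{eq:pos} is positive
for large $t_1$.
\end{proof}

\subsection{Matching with the wave}

\begin{proof}[Proof of \eqref{eq:profile} in cases (3) and (4)]
We apply Proposition~\ref{prop:crit} with
\[
Y(t)=\sigma t+(\beta/\lambda)\log t,\qquad \vartheta=\lambda^{-1}\log\alpha .
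\]
When $\gamma=\gamma_*$, the constant $\alpha$ is absorbed into $L$.

Consider $(t,y)$ with $t\to\infty$ and $y+\vartheta(y)-Y(t)\to\xi<0$. Put
$k=(\beta/\lambda)\log t-\vartheta(y)$ and $\ell=2\log^5t$. For $y'\in y+\ZZ$, let
\[
Z(t',y')=\e^{\lambda k}z(t',y'),\qquad \hat D=\sigma t'-y'+k .
\]
At $(t,y)$, we have $\hat D\to|\xi|$. We work in the strip $t-2\sqrt t\le t'\le t$,
$0\le\hat D\le\ell+1$. There $Z=\e^{\lambda\hat D}v$, and $Z\le C\log^9t$ by
Lemma~\ref{lem:rough}. Moreover, $Z\le1$ where $\hat D=0$. By \eqref{eq:alpha},
$Z=(1+o(1))\hat D$ where $\hat D>\ell$.

Start the path from any point of the strip with $t'\ge t-\sqrt t$. Let $\tau'$ be the smaller
of $\sqrt t$ and the exit time of $\hat D_s$ from $(0,\ell]$. Since $\hat D_s^2-\sigma s$ is a
martingale, $\PP(\tau'=\sqrt t)\le C\ell^2/\sqrt t$. Also $\EE\hat D_{\tau'}=\hat D$. Thus the
expectation of $Z$ at the stopping point lies between $(1-o(1))\hat D-o(1)$ and
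$(1+o(1))(\hat D+1)$. The contribution of $\e^{\lambda k}f$ to \eqref{eq:dynkin} is $o(1)$.
Since $S\ge0$, we get
\[
Z\le(1+o(1))(\hat D+1)\qquad\text{in the strip, for }t'\ge t-\sqrt t .
\]

By \eqref{eq:S}, it follows that $\e^{\lambda k}S\le C\e^{-\lambda\hat D}(2+\hat D)^2$ along the
path from $(t,y)$, up to time $\tau'$. By \eqref{eq:green}, this term contributes at most $C$.
Hence $Z(t,y)\ge|\xi|-C-o(1)$. We have shown that
\[
(|\xi|-C)\e^{\lambda\xi}\le\varphi^-(\xi)\le\varphi^+(\xi)\le(1+|\xi|)\e^{\lambda\xi}
\qquad\text{for }\xi<0,
\]
so Proposition~\ref{prop:crit} applies.
\end{proof}

\subsection{The oscillations}

\begin{proof}[End of the proof of Theorem~\ref{thm:profile}(4)]
We show that $\alpha=\alpha_\gamma$ is not constant for large $\gamma$. The numbers $\sigma$ and
$\lambda$ do not depend on $\gamma$. By Lemma~\ref{lem:uxx} and \eqref{eq:power}, neither do
$\delta$ and the constants in \eqref{eq:z}, once $\gamma$ is large. So Lemma~\ref{lem:rough}
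and the convergence \eqref{eq:alpha} are uniform in large $\gamma$.

Define $H_n=0$ for $n<0$, and
\[
H_n(t)=\e^{-t}+\int_0^t\e^{-s}F(H_{n-1}(t-s))\dif s\qquad\text{for }n\ge0 .
\]
For $t>0$ and $y\notin\ZZ$, we have $v(t,y)\to H_{\lfloor y\rfloor}(t)$ as $\gamma\to\infty$.
For $y<0$, this follows from \eqref{eq:grad}. For $y>0$, it follows by induction on
$\lfloor y\rfloor$, using \eqref{eq:duhamel} and the monotonicity of $v$ in $y$.

By uniformity, we may exchange the limits in $t$ and $\gamma$. Thus
$\alpha_\infty(y)=\lim_{\gamma\to\infty}\alpha_\gamma(y)$ exists for $y\notin\ZZ$, and
\eqref{eq:alpha} holds for $\alpha_\infty$ and $z_\infty=\e^{\lambda d}H_{\lfloor y\rfloor}(t)$.
The form of $z_\infty$ shows that $\e^{\lambda y}\alpha_\infty(y)$ is constant on $(0,1)$.

This constant is positive. Indeed, $z_\infty$ solves the equation in \eqref{eq:z} with $f=0$ and
$G=g(H_{\lfloor y\rfloor-1})$. Passing to the limit in Lemma~\ref{lem:rough} gives
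$1-G\le Ct^{-5/4}$ for $d\ge0$. So the proof of \eqref{eq:pos} yields
$\alpha_\infty(y)\ge\frac12c_0H_{\lfloor\sigma t_1\rfloor}(t_1)>0$. Therefore
$\alpha_\gamma(\frac14)/\alpha_\gamma(\frac34)\to\e^{\lambda/2}\ne1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
Convergence and tightness follow from \eqref{eq:profile} with $K=\infty$. That formula also
shows that the subsequential limits of $X_t/L(t)$ have no atom at $0$. Let $\gamma>\gamma_*$,
and suppose that $X_t/\ell(t)$ converges in law to a limit $X$ other than $0$. Then
$\log(\ell(t)/L(t))$ is bounded for large $t$. Put $\psi(y)=\PP(|X|\le\gamma^y)$ and
$\Theta(y)=y+\vartheta(y)$.

Given $\theta\in\RR$, choose $t_n\to\infty$ with $Y(t_n)=n+\theta$. Along a subsequence,
$\log_\gamma\ell(t_n)-n$ tends to some $a_\theta$. Computing the limit of $v(t_n,y+n)$ in two
ways gives $\varphi(\Theta(y)-\theta)=\psi(y-a_\theta)$ for all $y$. Compare this with the case
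$\theta=0$. Since $\varphi$ is strictly increasing,
\[
\Theta(y-a)=\Theta(y)-\theta,\qquad\text{where }a=a_\theta-a_0 .
\]
Iterating this identity and using the boundedness of $\vartheta$, we find that $a=\theta$. So
$\vartheta(y-\theta)=\vartheta(y)$ for every $\theta$, and $P$ is constant. This fails for
large $\gamma$, by Theorem~\ref{thm:profile}(4).
\end{proof}

\end{document}
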